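\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BE}{\mathbb{E}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BK}{\mathbb{K}}
\newcommand{\BO}{\mathbb{O}}\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CK}{\mathcal{K}}\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\bp}{\mathbf{p}}\newcommand{\be}{\mathbf{e}}
\newcommand{\sD}{\mathscr{D}}\newcommand{\RH}{\mathrm{H}}\newcommand{\N}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\ur}{\mathrm{ur}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tor}{\mathrm{tor}}\newcommand{\ov}{\overline}\newcommand{\tv}{\tilde v}
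\newcommand{\tw}{\tilde w}\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Selmer ranks of CM twists and Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shu's theorem that Selmer ranks in families of $p$-th twists of CM abelian varieties follow the symplectic or unitary distribution. We read the Selmer rank off the corank of one symmetric or Hermitian matrix, and show by Chebotarev's theorem that this matrix is equidistributed. The proof also covers a case of the theorem in which the original passage from local to global characters breaks down. The application to twisted Fermat curves is recovered.
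\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twisted Fermat curves}
Let $p$ be an odd prime. Diaconu and Tian \cite{DT} showed that, over suitable totally real fields, infinitely many of the curves $X^p+Y^p=D$ have no rational point. Over fields containing $\mu_p$, Shu obtained a density statement.

\begin{thm}[{\cite[Theorem 1.1]{Shu}}]\label{fermat}
Let $F$ be a number field containing $\mu_p$. Along the fan structure, the classes $D\in F^\times/F^{\times p}$ for which $X^p+Y^p=D$ is insoluble in $F$ have lower density at least $\prod_{i\geq1}(1+p^{-i})^{-1}$.
\end{thm}

This is a consequence of a distribution theorem for Selmer groups, the main result of \cite{Shu}. Our purpose is to prove that theorem by a simpler method.

\subsection{Selmer ranks in twist families}
Now let $p$ be any prime and $F$ any number field. Let $\BK$ be a CM field with conjugation $\dag$ and real subfield $\BK_0$. Let $A/F$ be an abelian variety of dimension $[\BK:\BQ]/2$ with an embedding $\BK\hookrightarrow\End_F(A)\otimes\BQ$, such that the order $\BO=\BK\cap\End_F(A)$ is $\dag$-stable. Fix a $\dag$-stable prime $\bp\mid p$ of $\BO$ and a primitive $p$-th root of unity $\omega$. Put
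\[K=\BK(\omega),\quad \CO=\BO[\omega],\quad \fp=(\bp,1-\omega),\quad k=\BO/\bp=\CO/\fp=\BF_q,\quad T=A[\bp].\]
The hypotheses are as follows.
\begin{itemize}
\item[(H0)] $\CO$ is projective over $\BO$.
\item[(H1)] $p\nmid[\CO_K:\CO]$.
\item[(H2)] $T$ is simple as an $\BF_p[G_F]$-module.
\item[(H3)] Either $\bp$ ramifies in $\BK/\BK_0$ and $q=p$, or $\bp$ is inert in $\BK/\BK_0$ and $q=p^2$.
\end{itemize}
Shu also assumes that $A$ has a $\dag$-sesquilinear symmetric isogeny to $A^\vee$ of degree prime to $p$. We shall not use this.

For $\chi\in\CC(F)=\Hom(G_F,\langle\omega\rangle)$, let $A_\chi=\CO_\chi\otimes_\BO A$, where $\CO_\chi$ is $\CO$ with $G_F$ acting through $\chi$. Write $\kappa$ for the Kummer map from $A_\chi(F)$ to
\[\Sel_\fp(A_\chi)=\Ker\Big(\RH^1(F,A_\chi[\fp])\to\prod_v\RH^1(F_v,A_\chi)\Big).\]

\begin{defn}
Define $\epsilon\in\{1,1/2\}$ by $q^\epsilon=p$. The symplectic $(\epsilon=1)$ and unitary $(\epsilon=1/2)$ distributions are
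\[\sD_q^\epsilon(r)=\prod_{i\geq0}(1+q^{-i-\epsilon})^{-1}\prod_{i=1}^r\frac{q^{1-\epsilon}}{q^i-1},\qquad r\geq0.\]
\end{defn}

Put $d=\ord_\fp(1-\omega)$ and $F_i=F(A[\bp^i])$ for $0\leq i\leq d$. Fix a finite set $\CB$ of places that contains the infinite places, those above $p$ and those of bad reduction, and whose ring $\CO_\CB$ of $\CB$-integers is principal. The fan structure is a system of finite sets $\Delta(m,X)\subset\CC(F)$, recalled in \S\ref{fan}.

\begin{thm}[{\cite[Theorem 1.4]{Shu}}]\label{main}
Suppose that $F_1=F_d$, or that $d\geq2$ and $F=F_{d-1}\neq F_d$. For every $r\geq0$,
\[\lim_{m\to\infty}\lim_{X\to\infty}\frac{|\{\chi\in\Delta(m,X):\dim_k\Sel_\fp(A_\chi)/\kappa(A_\chi(F)_\tor)=r\}|}{|\Delta(m,X)|}=\sD_q^\epsilon(r).\]
\end{thm}

We deduce this from Theorem \ref{general}, which contains the more general \cite[Theorems 7.9 and 7.11]{Shu}. It allows $p^n$-th twists, prescribed behaviour at $\CB$ and any $F_d$. It also identifies the inner limit and gives an error term $O(p^{-m})$.

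\subsection{Remarks on the proof and on earlier work}
Shu equips the local cohomology with the quadratic structures of \cite{ShuQ}, proves isotropy of the Kummer images using Bloch--Kato duality, and counts isotropic lines. The rank is then followed one prime at a time by the Markov method of Klagsbrun, Mazur and Rubin \cite{KMR14}. Two separate fibre counts transfer the result to global characters.

Here Poitou--Tate duality produces a single Hermitian matrix $H$ whose corank gives the Selmer rank (Proposition \ref{form}). One family of character sums shows that $H$ is uniformly distributed and that the transfer to global characters does not bias it (Propositions \ref{equi} and \ref{coherent}). The law $\sD_q^\epsilon$ then comes from counting matrices. Apart from standard facts on abelian varieties, we use only class field theory, the duality theorems of Tate and Poitou, and Chebotarev's theorem. No result of \cite{Shu,ShuQ,KMR14} is assumed.

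When $F_d=F(\mu_p)\neq F$, the transfer in \cite{Shu} does not work; see \S\ref{gap}. This case is allowed in Theorem \ref{main}, and we settle it in Case 3 of Proposition \ref{coherent}. A reader who wants only the remaining cases can skip that passage.

Several of the ideas have earlier sources. Fans, incoherent Selmer groups and free places are from \cite{KMR14}. The cocycle in Lemma \ref{torsion} and the device of forgetting the largest prime when $F=F_d$ appear in \cite{Shu}. Matrices of residue symbols go back to R\'edei \cite{Redei}, and were applied to Selmer groups by Monsky \cite[Appendix]{HB} and Swinnerton-Dyer \cite{SD}; see also \cite{PT}. Our form is a Hermitian version of the pairing attached to three maximal isotropic subspaces in \cite[\S1]{MR07} and \cite[\S2]{KMR13}. Sorting primes by type, and removing spin symbols \cite{FIMR} by bilinear cancellation, follow Smith \cite{Smith}. The matrix count is classical \cite{CH,Mac,FG}. Recently Bartel and Morgan \cite{BM} obtained the unitary law by the method of moments for certain quadratic twist families over $\BQ$ with full rational $2$-torsion. They use the natural ordering, which we do not treat.

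\section{Examples and applications}

\subsection{Fermat curves}
\begin{proof}[Proof of Theorem \ref{fermat}]
Let $C_D$ be the curve $y^p=x(D-x)$. The Jacobian $A$ of $C_1$ has CM by $\BZ[\omega]$, and Theorem \ref{main} applies with $\fp=(1-\omega)$, $q=p$ and $d=1$. The map $(x,y)\mapsto(x/D,y/D^{2/p})$ identifies the Jacobian of $C_D$ with $A_\chi$, where $\chi$ is the Kummer character of $D^{\pm2}$. The fan is stable under $\chi\mapsto\chi^a$ for $p\nmid a$. So this Jacobian has rank zero for a set of $D$ of lower density at least $\sD_p^1(0)$.

Suppose that such a $D$ is not a $p$-th power and that $X^p+Y^p=D$ in $F$. Then $XY\neq0$. The point $(X^p,XY)$ of $C_D$ maps to a point $P$ of $C_1$ such that $P-\infty$ is torsion and $F(P)=F(D^{1/p})$. By Northcott's theorem, $A$ has only finitely many torsion points of degree $p$ over $F$. Hence only finitely many $D$ occur, as in \cite{DT}.
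\end{proof}

\subsection{A family with no usable free places}\label{gap}
Take $p=7$, $F=\BK=\BQ(\sqrt{-7})$, and an elliptic curve $A/F$ with CM by $\CO_\BK$. Then $d=1$. The character $\rho$ of $A[\sqrt{-7}]$ has square equal to the mod $7$ cyclotomic character (see \S\ref{twists}), which has order $3$. After a quadratic twist by $\rho^3$, we therefore have $F_1=F(\mu_7)\neq F$.

At a place $v\notin\CB$ that does not split in $F_1$, every local unit is a seventh power. Thus \cite[Lemma 6.2]{Shu}, which finds such a place where a given global unit class is nontrivial, fails in this example. So does the surjectivity asserted in \cite[Proposition 6.3]{Shu}. Theorem \ref{main} is nevertheless true for this family.

\section{Twists of abelian varieties}\label{twists}

From now on $\omega$ is a primitive $p^n$-th root of unity, and we assume $\mu_{p^n}\subset F$ if $n\geq2$. The notation and hypotheses of the introduction refer to this $\omega$. We fix group isomorphisms of $\langle\omega\rangle$ with the $p^n$-th roots of unity in $\ov F$ and in $\mathbb C$. By (H3), $\dag$ induces an automorphism $x\mapsto\bar x$ of $k$ with fixed field $\BF_p$. The word Hermitian refers to this automorphism, so it means symmetric when $q=p$. We write $\Tr=\Tr_{k/\BF_p}$.

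By (H0) and (H1), the completions $\BO_\bp\subset R=\CO_\fp$ are discrete valuation rings, and $\CO_{(p)}$ is a semilocal Dedekind domain, hence principal. Choose $\pi\in\CO$ generating $\fp\CO_{(p)}$. The Tate module $T_\bp A$ is free of rank one over $\BO_\bp$ \cite[\S4]{ST}, so $G_F$ acts on it through a character $\theta$, unramified outside $\CB$.

Let $E$ be $F$ or a completion of $F$, and let $\chi\in\CC(E)=\Hom(G_E,\langle\omega\rangle)$. Since $T_pA_\chi=\CO_\chi\otimes_\BO T_pA$ \cite[Theorem 2.2]{MRS}, we have
\begin{equation}\label{module}
A_\chi[\fp^\infty]\cong(K_\fp/R)(\theta\chi),\qquad \chi\equiv1\bmod\fp^d.
\end{equation}
Thus every $A_\chi[\fp]$ is identified with $T=k(\rho)$, where $\rho=\theta\bmod\fp$. If $d\geq2$, then $\bp R=\fp R$. So for all $i\leq d$ the field $F_i$ is cut out by $\theta\bmod\fp^i$.

\begin{lem}\label{torsion}
Suppose $E$ is not archimedean, and let $i$ be maximal such that $\theta\chi\equiv1\bmod\fp^i$ on $G_E$. If $i=0$, then $\kappa(A_\chi(E)_\tor)=0$. Otherwise $\kappa(A_\chi(E)_\tor)$ is the line in $\Hom(G_E,k)$ spanned by $(\theta\chi-1)/\pi^i\bmod\fp$.
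\end{lem}
\begin{proof}
By \eqref{module}, the finite group $A_\chi(E)[\fp^\infty]$ is generated by $\pi^{-i}$. The Kummer class of this point is $\sigma\mapsto(\theta\chi(\sigma)-1)\pi^{-i-1}$.
\end{proof}

The next lemma does not ask for a symmetric isogeny. This is why classical Tate duality will suffice.

\begin{lem}\label{isogeny}
Put $B=A_\chi$, and let $a\in\CO$ act on $B^\vee$ as $(a^\dag)^\vee$. There is an $\CO$-linear isogeny $\mu:B\to B^\vee$ over $E$ of degree prime to $p$.
\end{lem}
\begin{proof}
Take a polarization $\mu_0$ of $B$, and a basis $x_i\in\CO$ of $K$ that is orthogonal for the positive definite form $(x,y)=\Tr_{K/\BQ}(xy^\dag)$. A positive multiple $\mu_1$ of $\sum_i(x_i,x_i)^{-1}x_i^\vee\mu_0x_i$ is a polarization. It is $\CO$-linear, as one sees by expanding $ax_i$ and $a^\dag x_i$ in the basis and using $(ax,y)=(x,a^\dag y)$.

Since $T_pB$ is free of rank one over $\CO\otimes\BZ_p$ and $\CO_{(p)}$ is principal, $\Ker\mu_1$ has the same $p$-part as the kernel of some nonzero $a\in\CO$. A prime-to-$p$ multiple of $\mu_1$ then factors as $\mu a$, and $\mu$ is as required.
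\end{proof}

The Weil pairing of the isogeny $\pi:B\to B$, composed with $\mu$, gives a perfect $G_E$-equivariant pairing $T\times T\to\mu_p$ for which the adjoint of $a\in k$ is $\bar a$. Written additively, such a pairing has the form $\Tr(cx\bar y)$ with $c\in k^\times$. Taking $E=F$, we see that $\rho\bar\rho$ is the mod $p$ cyclotomic character. In particular $\mu_{p^n}\subset F_1$. The equivariant pairing $T\times T\to k(1)$, $(x,y)\mapsto x\bar y$, now induces perfect sesquilinear local Tate pairings
\[h_v:\RH^1(F_v,T)\times\RH^1(F_v,T)\to k.\]

\begin{prop}\label{selfdual}
For every $v$ and every $\chi\in\CC(F_v)$, the Kummer image
\[\Lambda_v(\chi)=\Ker\big(\RH^1(F_v,T)\to\RH^1(F_v,A_\chi)\big)\]
is its own orthogonal complement under $h_v$.
\end{prop}
\begin{proof}
By Tate duality for abelian varieties \cite[I.3.4--I.3.7]{Milne}, the local Kummer images of an isogeny and of its dual are exact annihilators under the cup product induced by the Weil pairing. Apply this to $\pi$ and take $p$-parts. As $\mu$ has degree prime to $p$, it carries $\Lambda_v(\chi)$ onto the $p$-part of the Kummer image of $\pi^\vee$. So $\Lambda_v(\chi)$ is its own complement under $\Tr(c\,h_v)$. Being a $k$-subspace, it is also its own complement under $h_v$.
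\end{proof}

\section{Incoherent Selmer groups}

\subsection{Local conditions}
Let $\CP_1$ be the set of places outside $\CB$ that split completely in $F_d$, and let $\CP_0$ consist of the other places outside $\CB$. For $v\in\CP_1$, let $\CC^\tr(F_v)$ be the set of $\chi\in\CC(F_v)$ that map inertia onto $\langle\omega\rangle$. Since $\mu_{p^n}\subset F_v$, its size does not depend on $v$.

A \emph{marked prime} is a prime $\tv$ of $F_d$ above some $v\in\CP_1$. It identifies $\RH^1(F_v,T)$ with the plane $\Hom(G_{F_v},k)$. If $c\in\RH^1(F,T)$ is unramified at $v$, then $c(\Fr_{\tv})\in k$ is well defined.

\begin{prop}\label{local}
\begin{itemize}
\item[(1)] If $v\in\CP_0$, or if $v\in\CP_1$ and $\chi$ is unramified, then $\Lambda_v(\chi)=\RH^1_\ur(F_v,T)$.
\item[(2)] For each marked prime $\tv$ there are coordinates $\partial,\phi$ on $\RH^1(F_v,T)$ such that $\Ker\partial=\RH^1_\ur(F_v,T)$, $\phi(c)=c(\Fr_{\tv})$ on $\Ker\partial$, and
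\[h_v(c,c')=\phi(c)\ov{\partial(c')}-\partial(c)\ov{\phi(c')}.\]
\item[(3)] For $\chi\in\CC^\tr(F_v)$, the space $\Lambda_v(\chi)$ is a line $\phi=a\partial$ with $a\in\BF_p$. Multiplying $\chi$ by a uniformly random unramified character makes $a$ uniform in $\BF_p$.
\end{itemize}
\end{prop}
\begin{proof}
For $v\nmid p\infty$, the group $A_\chi(F_v)$ is the product of its finite $p$-part and a uniquely $p$-divisible group. So $\Lambda_v(\chi)$ is given by Lemma \ref{torsion}. In (1), if $i=0$ then both sides vanish. If $i>0$, the generator is unramified, because either $\chi$ is unramified or $i<d$. This proves (1).

For $v\in\CP_1$ and $\chi\in\CC^\tr(F_v)$ we have $i=d$, and $\Lambda_v(\chi)$ is spanned by the ramified homomorphism
\[t_\chi=\frac{\theta\chi-1}{\omega-1}=\frac{\theta-1}{\omega-1}+\log_\omega\chi\pmod\fp.\]
The first summand is unramified and the second is $\BF_p$-valued. Let $e_0$ be the unramified homomorphism with $e_0(\Fr_{\tv})=1$. By Proposition \ref{selfdual}, $e_0$ and all the $t_\chi$ are isotropic. Hence $h_v(e_0,t_\chi)=h_v(e_0,\log_\omega\chi)$. This lies in $\BF_p$, and it is nonzero because $h_v$ is perfect.

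Choose $\chi_0$ for which this value is $1$, and put $e_1=t_{\chi_0}$. The vector $e_1+e_0$ is again of the form $t_\chi$, so it is isotropic, and $h_v(e_1,e_0)=-1$. Writing $c=\partial(c)e_1+\phi(c)e_0$ gives (2).

Finally, $\partial(t_\chi)=h_v(e_0,t_\chi)\in\BF_p^\times$, and isotropy of $t_\chi$ says that $a=\bar a$. Twisting $\chi$ by the unramified character $\Fr\mapsto\omega^j$ adds $j/\partial(t_\chi)$ to $a$.
\end{proof}

\subsection{Selmer groups}
Let $\CD$ be the set of squarefree products of primes of $\CP_1$. For $\delta\in\CD$, put $\CB(\delta)=\CB\cup\{v\mid\delta\}$. Let $\Delta(\delta)$ be the set of $\chi\in\CC(F)$ that lie in $\CC^\tr(F_v)$ for $v\mid\delta$ and are unramified at the rest of $\CP_1$.

Fix $\gamma\in\prod_{v\in\CB}\CC(F_v)$, and put $\Omega_\delta^\gamma=\{\gamma\}\times\prod_{v\mid\delta}\CC^\tr(F_v)$. For $\xi\in\Omega^\gamma_\delta$, let $\Sel(\xi)\subset\RH^1(F,T)$ consist of the classes that lie in $\Lambda_v(\xi_v)$ for $v\in\CB(\delta)$ and are unramified elsewhere. The case $\delta=1$ defines $\Sel(\gamma)$.

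\begin{prop}\label{compare}
Let $\chi\in\CC(F)$ restrict to $\xi\in\Omega_\delta^\gamma$.
\begin{itemize}
\item[(1)] If $\chi\in\Delta(\delta)$, then $\Sel_\fp(A_\chi)=\Sel(\xi)$.
\item[(2)] If $F=F_d$ and $\chi\in\Delta(\delta w)$ for a prime $w\nmid\delta$, then $\dim\Sel_\fp(A_\chi)=\dim\Sel(\xi)+1$.
\end{itemize}
\end{prop}
\begin{proof}
Part (1) follows from Proposition \ref{local}(1). In (2), the two groups have the same local conditions away from $w$. The homomorphism $t_\chi$ is now global. It lies in $\Sel_\fp(A_\chi)$ by Lemma \ref{torsion}, and it spans $\Lambda_w(\chi)$. Therefore
\[\Sel_\fp(A_\chi)=kt_\chi\oplus\{c\in\Sel(\xi):c_w=0\}.\]
For any $c\in\Sel(\xi)$, reciprocity and Proposition \ref{selfdual} give $h_w(c,t_\chi)=0$. At $w$ the class $c$ is unramified and $t_\chi$ is ramified, so $c_w=0$.
\end{proof}

\subsection{The Hermitian matrix}
Put
\[S_\gamma=\{c\in\Sel(\gamma):c|_{G_{F_d}}=0\},\qquad r_\gamma=\dim S_\gamma.\]
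By Chebotarev's theorem, $S_\gamma$ consists of the classes in $\Sel(\gamma)$ that vanish at all places of $\CP_1$, so $r_\gamma$ is the constant of \cite{Shu}. Let $V$ be the $k$-dual of $\Sel(\gamma)/S_\gamma$, and let $s=\dim V$. The \emph{type} of a marked prime $\tv$ is the element $c\mapsto c(\Fr_{\tv})$ of $V$.

Let $\delta=v_1\cdots v_m$ and $\xi\in\Omega_\delta^\gamma$. Choose marked primes $\tv_j$, with types $\tau_j$. Write $\xi_j=\xi_{v_j}$ and $z_j=(\tv_j,\xi_j)$, and let $a_j\in\BF_p$ be the slope of $\Lambda_{v_j}(\xi_j)$. Let $J$ be the set of $j$ such that $\tau_j$ lies in the span of $\tau_1,\dots,\tau_{j-1}$, and let $I$ be its complement. Thus $|I|\leq s$ is the rank of $\tau=(\tau_1,\dots,\tau_m)$.

\begin{prop}\label{form}
There is a Hermitian matrix $H=(H_{ij})_{i,j\in J}$ with
\begin{equation}\label{dimension}
\dim\Sel(\xi)=r_\gamma+(s-|I|)+\corank H.
\end{equation}
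For fixed $\tau$, its entries have the form
\begin{equation}\label{entries}
H_{ij}=b_i(\Fr_{\tv_j})+f_{ij}\quad(i<j),\qquad H_{jj}=-a_j+f_{jj},
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] The class $b_i\in\RH^1(F,T)$ depends only on $\tv_i$ and on the $\tv_l$ with $l\in I$, $l<i$. It is unramified outside $\CB$ and these primes. It is ramified at $v_i$, and its coordinates $\partial$ at the $\tv_l$ depend only on $\tau$.
\item[(b)] For $i\leq j$, the term $f_{ij}$ depends only on $\tv_i$ and on the $z_l$ with $l\in I$, $l<j$.
\end{itemize}
\end{prop}
\begin{proof}
Let $W$ be the Selmer group obtained from $\Sel(\gamma)$ by dropping the conditions at $v_1,\dots,v_m$. The local coordinates give maps $\partial,\phi:W\to k^m$. Put $\phi^\xi=(\phi_j-a_j\partial_j)_j$, so that
\[\Ker\partial=\Sel(\gamma),\qquad\Ker\phi^\xi=\Sel(\xi).\]
The local conditions away from $\delta$ are their own complements. So Poitou--Tate duality \cite[Theorem 2.3.4]{MR04} says that the image of $W$ in $\bigoplus_j\RH^1(F_{v_j},T)$ is its own complement under $\sum_jh_{v_j}$. Write $x\cdot y=\sum_jx_j\bar y_j$. Since $a_j=\bar a_j$, the pairing is
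\[\sum_jh_{v_j}(c,c')=\phi^\xi(c)\cdot\partial c'-\partial c\cdot\phi^\xi(c').\]

Put $N=\partial W$. A vector $(0,y)$ lies in the image of $(\partial,\phi^\xi)$ exactly when it is orthogonal to that image, that is, when $y\cdot N=0$. Hence
\[N^\perp=\phi(\Sel(\gamma)),\qquad N=\Big\{x\in k^m:\sum_j\bar x_j\tau_j=0\Big\}.\]
It follows that $H(\partial c,\partial c')=\phi^\xi(c)\cdot\partial c'$ is a well-defined form on $N$, and isotropy makes it Hermitian. The vector $\partial c$ lies in its radical if and only if $\phi^\xi(c)\in\phi(\Sel(\gamma))$. So the radical is $\partial\Sel(\xi)$. The kernel of $\partial$ on $\Sel(\xi)$ is $\Sel(\gamma)\cap\Ker\phi$, which has dimension $r_\gamma+s-|I|$. This proves \eqref{dimension}.

For $j\in J$ there is a unique $x^j\in N$ with $x^j_j=1$ whose other nonzero coordinates have indices $l\in I$, $l<j$. These vectors depend only on $\tau$ and form a basis of $N$. Choose $b_j\in W$ with $\partial b_j=x^j$. The set of possible choices depends only on the primes named in (a), so we may make the choice as a function of those primes. For $i\leq j$,
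\[H(x^i,x^j)=\phi_j(b_i)-a_jx^i_j+\sum_{l\in I,\ l<j}\big(\phi_l(b_i)-a_lx^i_l\big)\ov{x^j_l}.\]
This gives \eqref{entries} and (b).
\end{proof}

\section{Matrix model for incoherent Selmer groups}

\subsection{The fan structure}\label{fan}
For $\delta\in\CD$, let $M_\delta$ be the compositum of $F_d$ with the maximal abelian extension of $F_1$ of exponent dividing $p^n$ that is unramified outside $\CB(\delta)$. It is finite and Galois over $F$. Fix any nondecreasing function $\CL$, with $\CL(Y)\geq Y$, that has the following property.
\begin{itemize}
\item[(C)] Let $\N\delta<Y$ and $Z\geq\CL(Y)$. Let $C'\subset C\subset\Gal(M_\delta/F)$ be stable under conjugation, with $C$ nonempty. Among the $v\notin\CB(\delta)$ with $\N v\leq Z$ and $\Fr_v\in C$, the proportion with $\Fr_v\in C'$ is within $1/Y$ of $|C'|/|C|$.
\end{itemize}
Such functions exist by Chebotarev's theorem, since each $Y$ involves finitely many fields. This is the function of \cite[Theorem 5.1]{Shu}, with two conventions that are implicit in its use there: $\CL(Y)\geq Y$, and $F_d$ is among the fields allowed. The second is automatic under the hypothesis of Theorem \ref{main}. Fix also a nondecreasing $\CL'\geq\CL$.

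For $X>1$, put
\[L_0=1,\qquad L_1=\CL(X),\qquad L_{j+1}=\max\big(\CL(L_1\cdots L_j),\,XL_j\big)\quad(j\geq1).\]
Let $\CD_m(X)$ be the set of $\delta=v_1\cdots v_m\in\CD$ with $\N v_j<L_j$ for all $j$.

\begin{defn}[{\cite[Definition 7.5]{Shu}}]
If $F\neq F_d$, put $Z_m=\CL(L_{m+1})$ and $\Delta_{-1}(X)=\emptyset$. For $m\geq0$, let $\Delta_m(X)$ consist of the $\chi\in\Delta(\delta)$, $\delta\in\CD_m(X)$, that are unramified at all $v\in\CP_0$ with $\N v\geq Z_m$.

If $F=F_d$, put $Z_m=\CL'(L_{m+1})$ and $\Delta_{-1}(X)=\Delta(1)$. For $m\geq0$, let $\Delta_m(X)$ be the union of the $\Delta(\delta w)$ with $\delta\in\CD_m(X)$, $w\in\CP_1$, $\N w\leq Z_m$, and $\N w>\N v$ for all $v\mid\delta$.

In both cases $\Delta(m,X)=\bigcup_{i=-1}^m\Delta_i(X)$. A superscript $\gamma$ selects the characters that restrict to $\gamma$ on $\CB$.
\end{defn}

Fix $m\geq1$. All terms $o(1)$ refer to $X\to\infty$. Put
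\[Q_j=\{v\in\CP_1:L_{j-1}\leq\N v<L_j\}\quad(1\leq j\leq m),\qquad Q_{m+1}=\{w\in\CP_1:L_m\leq\N w\leq Z_m\}.\]
Since $L_j\geq XL_{j-1}$ and $Z_m\geq L_{m+1}$, the prime ideal theorem for $F_d$ gives
\begin{equation}\label{small}
|\{v\in\CP_1:\N v<L_{j-1}\}|=o(|Q_j|),\qquad|Q_j|\to\infty.
\end{equation}

\begin{lem}\label{cheb}
Let $1\leq j\leq m+1$. Suppose that $\delta=1$, or that $\N\delta<L_1\cdots L_{j-1}$ and the primes dividing $\delta$ have norm less than $L_{j-1}$. For a nontrivial character $\psi$ of $\Gal(M_\delta/F_d)$, the mean of $\psi(\Fr_{\tv})$ over the marked primes above $Q_j$ is $o(1)$, uniformly in $\delta$ and $\psi$.
\end{lem}
\begin{proof}
The mean over the $\tv$ above a given $v$ is the value at $\Fr_v$ of the average of the $\Gal(M_\delta/F)$-conjugates of $\psi$. This average is a class function on $C=\Gal(M_\delta/F_d)$, bounded by $1$ and of mean zero. Apply (C) with $Y=X$ if $j=1$, and with $Y=L_1\cdots L_{j-1}$ otherwise. The mean over all primes of $\CP_1$ not dividing $\delta$, up to the upper end of $Q_j$, is then at most $2/Y$ in absolute value. By \eqref{small}, passing to $Q_j$ changes it by $o(1)$.
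\end{proof}

Put $\be(x)=\exp(2\pi\sqrt{-1}\,\Tr(x)/p)$. If $c\in\RH^1(F,T)$ is nonzero on $G_{F_d}$, then $c(G_{F_d})$ is a nonzero $G_F$-submodule of $T$, hence all of $T$ by (H2). So $\be\circ c$ is a nontrivial character of $G_{F_d}$. It factors through $M_\delta$ if $c$ is unramified outside $\CB(\delta)$.

\subsection{Equidistribution of the matrix}
Choose $z_1,\dots,z_m$ independently, with $z_j=(\tv_j,\xi_j)$ uniform subject to $v_j\in Q_j$ and $\xi_j\in\CC^\tr(F_{v_j})$. Write $\BE$ for the expectation. For $\tau\in V^m$, let $\one_\tau$ be the indicator that $\tv_j$ has type $\tau_j$ for every $j$. The factor belonging to $\tv_j$ is
\begin{equation}\label{type}
\frac1{|\Sel(\gamma)|}\sum_{c\in\Sel(\gamma)}\be\big(c(\Fr_{\tv_j})-\tau_j(c)\big).
\end{equation}
A character of the additive group of Hermitian $J\times J$ matrices has the form $\Psi(H)=\prod_{i\leq j}\Psi_{ij}(H_{ij})$. Here $\Psi_{jj}$ is a character of $\BF_p$, and $\Psi_{ij}(x)=\be(t_{ij}x)$ with $t_{ij}\in k$ for $i<j$.

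\begin{prop}\label{equi}
We have $\BE[\one_\tau]=|V|^{-m}+o(1)$, and $\BE[\one_\tau\Psi(H)]=o(1)$ for $\Psi\neq1$.
\end{prop}
\begin{proof}
In \eqref{type}, the terms with $c\in S_\gamma$ equal $1$, and the others have mean $o(1)$ by Lemma \ref{cheb}. This gives the first claim.

For the second, let $j$ be maximal such that $\Psi_{ij}\neq1$ for some $i\leq j$. Fix the $z_l$ with $l\neq j$, of the prescribed types. If $\Psi_{jj}\neq1$, average over the unramified twists of $\xi_j$. By \eqref{entries} this changes only $H_{jj}$, and by Proposition \ref{local}(3) the average is zero.

If $\Psi_{jj}=1$, then $\Psi(H)$ is a constant times $\be(b(\Fr_{\tv_j}))$, where $b=\sum_{i\in J,\,i<j}t_{ij}b_i$. For each $c\in\Sel(\gamma)$, the class $b+c$ is unramified outside $\CB(v_1\cdots v_{j-1})$. It is ramified at each $v_i$ with $t_{ij}\neq0$, so it is nonzero on $G_{F_d}$. Now insert \eqref{type} and apply Lemma \ref{cheb}.
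\end{proof}

\begin{lem}\label{count}
For fixed $r$, a uniformly random Hermitian $\ell\times\ell$ matrix over $k$ has corank $r$ with probability $\sD_q^\epsilon(r)+O(p^{-\ell})$.
\end{lem}
\begin{proof}
Let $P_\ell$ be the probability of corank zero, so $P_0=1$ and $P_1=1-p^{-1}$. If $H_{11}\neq0$, split off a line. If $H_{11}=0$ and the first row is nonzero, split off a nondegenerate plane. In either case the Schur complement is uniform. Hence
\[P_\ell=(1-p^{-1})P_{\ell-1}+p^{-1}(1-q^{1-\ell})P_{\ell-2}.\]
By induction, $P_\ell=\prod_{i\leq\ell,\ i\text{ odd}}(1-p^{-i})$ if $q=p$, and $P_\ell=\prod_{i\leq\ell}(1+(-p)^{-i})$ if $q=p^2$. Euler's identity $\prod_{i\geq1}(1+x^i)=\prod_{i\text{ odd}}(1-x^i)^{-1}$, at $x=\pm1/p$, gives $P_\ell=\sD_q^\epsilon(0)+O(p^{-\ell})$.

There are $p^\ell q^{\ell(\ell-1)/2}$ Hermitian forms on $k^\ell$. A form of corank $r$ is specified by its radical and a nondegenerate form on the quotient. So corank $r$ has probability
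\[\binom{\ell}{r}_{\!q}\,p^{-r}q^{-r\ell+r(r+1)/2}P_{\ell-r}=P_{\ell-r}\prod_{i=1}^r\frac{q^{1-\epsilon}(1-q^{i-1-\ell})}{q^i-1}.\qedhere\]
\end{proof}

\section{Passage to global characters}

Assume $m\geq s+3$. Call $\chi\in\Delta_m^\gamma(X)$ \emph{regular} if its $\delta$ is $v_1\cdots v_m$ with $v_j\in Q_j$ and, when $F=F_d$, its $w$ lies in $Q_{m+1}$. We record the ramification of $\chi$ outside $\CB(\delta)$ by an element $\eta$ of the following set $\CE$.
\begin{itemize}
\item If $F\neq F_d$, then $\CE$ is the group of characters $\prod_{v\in\CP_0,\ \N v<Z_m}\CO_v^\times\to\langle\omega\rangle$.
\item If $F=F_d$, then $\CE$ is the disjoint union over $w\in Q_{m+1}$ of the sets of surjections $\CO_w^\times\to\langle\omega\rangle$.
\end{itemize}
Put $U=\CO_{\CB(\delta)}^\times/\CO_{\CB(\delta)}^{\times p^n}$. Since $\Pic\CO_\CB=0$, the id\`ele class group of $F$ is
\begin{equation}\label{idele}
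\Big(\prod_{v\in\CB(\delta)}F_v^\times\times\prod_{v\notin\CB(\delta)}\CO_v^\times\Big)\Big/\CO_{\CB(\delta)}^\times.
\end{equation}
By class field theory, the regular characters therefore correspond bijectively to the triples $(\delta,\xi,\eta)$ with $\xi(u)\eta(u)=1$ for all $u\in U$. We call such triples \emph{coherent}.

Fix a generator $\varpi_v\in\CO_\CB$ of each prime $v\notin\CB$. Every $u\in U$ is uniquely $u_0\prod_j\varpi_{v_j}^{\nu_j}$, with $u_0\in\CO_\CB^\times/\CO_\CB^{\times p^n}$ and $\nu_j\in\BZ/p^n\BZ$. We use these coordinates to identify the groups $U$ as $\delta$ varies. Enlarge the probability space by choosing $\eta\in\CE$ uniformly and independently of the $z_j$.

\begin{prop}\label{coherent}
For all $\tau$ and $\Psi$, and all $u\neq1$ in $U$, we have $\BE[\one_\tau\Psi(H)\xi(u)\eta(u)]=o(1)$.
\end{prop}
\begin{proof}
Put $F'=F(\mu_{p^n})\subset F_1$. Its degree over $F$ is prime to $p$, so $u$ is not a $p^n$-th power in $F'$. We write $(\cdot/\tv)$ for the $p^n$-th power residue symbol. The surjections $\CO_v^\times\to\langle\omega\rangle$ are the $(\cdot/\tv)^g$ with $g\in(\BZ/p^n\BZ)^\times$, and $(u/\tv)$ is the value at $\Fr_{\tv}$ of the Kummer character of $u$.

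\smallskip\noindent\emph{Case 1: $F_d\neq F'$.}
A group is not the union of two proper subgroups. So some element of $G_{F'}$ acts nontrivially on both $F_d$ and $F'(u^{1/p^n})$. Such elements have density at least $p^{-n}[F_d:F]^{-1}$ in $G_F$. By (C) with $Y=L_1\cdots L_m$, for large $X$ one of them is the Frobenius of a prime $v\notin\CB(\delta)$ with $\N v<Z_m$. Then $v\in\CP_0$ and $u\notin\CO_v^{\times p^n}$. Thus $\eta\mapsto\eta(u)$ is a nontrivial character of $\CE$, and the average over $\eta$ vanishes.

\smallskip\noindent\emph{Case 2: $F_d=F$.}
Here $\eta(u)=(u/w)^g$, with $(w,g)$ uniform. The average over $w$ is $o(1)$ by Lemma \ref{cheb}.

\smallskip\noindent\emph{Case 3: $F_d=F'\neq F$.}
Here $n=1$, $F_d=F_1=F(\mu_p)$, and $\CE$ is trivial. The simple modules $T$, $\mu_p$ and $\BF_p$ are pairwise non-isomorphic, because $\rho\neq1$ and $\rho\bar\rho$ is the nontrivial cyclotomic character. As $p\nmid[F_d:F]$, a nonzero class with values in one of these modules maps $G_{F_d}$ onto that module. A triple of classes therefore maps $G_{F_d}$ onto the direct sum of those modules for which the class is nonzero. Hence:
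\begin{itemize}
\item[$(*)$] Let $c\in\RH^1(F,T)$, $\alpha\in F^\times/F^{\times p}$ and $\psi\in\CC(F)$. The product of $\be\circ c$, the Kummer character of $\alpha$, and $\psi$ is nontrivial on $G_{F_d}$ unless all three classes are trivial.
\end{itemize}
Condition on the exponent $g$ for which $\xi_m=(\cdot/\tv_m)^g$ on units. The prime $\tv_m$ remains uniform.

First suppose $\nu_m=0$, and fix $z_1,\dots,z_{m-1}$. Then $\xi(u)$ is a constant times $(u/\tv_m)^g$. If $m\in J$ and $\Psi_{mm}\neq1$, the average over unramified twists of $\xi_m$ vanishes. Otherwise \eqref{entries} and \eqref{type} express the integrand as a bounded combination of functions $\be(c(\Fr_{\tv_m}))(u/\tv_m)^g$, with $c$ unramified outside $\CB(v_1\cdots v_{m-1})$. Each has mean $o(1)$ by $(*)$ and Lemma \ref{cheb}.

Now suppose $\nu_m\neq0$. Since $|I|\leq s\leq m-3$, there is an $i\in J$ with $i\leq m-2$. Fix all $z_l$ except $x=z_i$ and $y=z_m$, and write $v=v_i$ and $w=v_m$. By Proposition \ref{form}, the only entry on or above the diagonal that involves both $x$ and $y$ is $H_{im}$. So the integrand is $f_1(x)f_2(y)\CK(x,y)$, where $|f_1|,|f_2|\leq1$ and
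\[\CK(x,y)=\be\big(t_{im}b_i(\Fr_{\tw})\big)\,(\varpi_v/\tw)^{g\nu_i}\,\xi_i(\varpi_w)^{\nu_m}.\]
We put $t_{im}=0$ if $m\in I$. Divide the $x$ of type $\tau_i$ into boundedly many sets $\CX$ according to the restriction of $\xi_i$ to $\CO_\CB^\times$. By Cauchy--Schwarz, the square of the absolute value of the contribution of $\CX$ is at most
\[\BE_{x,x'}\Big[\one_\CX(x)\one_\CX(x')\,\big|\BE_y\,\CK(x,y)\ov{\CK(x',y)}\big|\Big].\]
Pairs with $v=v'$ contribute $o(1)$, so let $v\neq v'$.

The class $b_i-b_i'$ is unramified outside $\CB(vv')$, by Proposition \ref{form}(a). The characters $\xi_i$ and $\xi_i'$ agree on $\CO_\CB^\times$. So \eqref{idele} with $\delta=1$ gives a $\psi\in\CC(F)$ that equals $\xi_i^{-1}$ on $\CO_v^\times$, equals $\xi_i'$ on $\CO_{v'}^\times$, and is trivial on the other factors. Since $\psi$ is trivial on the principal id\`ele $\varpi_w$, we have $\psi(\Fr_w)=\xi_i(\varpi_w)/\xi_i'(\varpi_w)$. Consequently
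\[\CK(x,y)\ov{\CK(x',y)}=\be\big(t_{im}(b_i-b_i')(\Fr_{\tw})\big)\,(\varpi_v\varpi_{v'}^{-1}/\tw)^{g\nu_i}\,\psi(\Fr_w)^{\nu_m}.\]
This is the value at $\Fr_{\tw}$ of a character of $\Gal(M_{vv'}/F_d)$. The character is nontrivial by $(*)$, since $\psi^{\nu_m}$ is ramified at $v$. Finally $\N(vv')<L_i^2\leq L_1\cdots L_{m-1}$, because $i\leq m-2$. So Lemma \ref{cheb} applies, and the mean over $y$ is $o(1)$.
\end{proof}

\section{The distribution of global Selmer ranks}

Put $r_0=r_\gamma$ if $F\neq F_d$. Put $r_0=1$ if $F=F_d$, in which case $r_\gamma=0$.

\begin{thm}\label{general}
Assume \textup{(H0)--(H3)}, with $\mu_{p^n}\subset F$ if $n\geq2$. Fix $\gamma$ and $r\geq0$. For $m\geq s+3$, the limit
\[\lim_{X\to\infty}\frac{|\{\chi\in\Delta^\gamma(m,X):\dim_k\Sel_\fp(A_\chi)=r_0+r\}|}{|\Delta^\gamma(m,X)|}\]
exists and equals $\sD_q^\epsilon(r)+O(p^{-m})$. The same holds with $\Delta_m^\gamma(X)$ in place of $\Delta^\gamma(m,X)$. The sizes of both sets are asymptotic to a quantity independent of $\gamma$.
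\end{thm}
\begin{proof}
The indicator of coherence is $|U|^{-1}\sum_{u\in U}\xi(u)\eta(u)$. By Propositions \ref{equi} and \ref{coherent} and Fourier inversion, coherence has limiting probability $|U|^{-1}$. Moreover, conditionally on coherence, $\tau$ becomes uniform in $V^m$ and, given $\tau$, the matrix $H$ becomes uniform among the Hermitian matrices of size $m-|I|$.

In particular the number of regular characters is asymptotic to
\[|Q_1|\cdots|Q_m|\,|\Omega_\delta^\gamma|\,|\CE|/|U|,\]
which does not depend on $\gamma$. The other characters of $\Delta^\gamma(m,X)$ are negligible. Indeed, apart from the fixed finite set $\Delta_{-1}$, each is determined by its own triple $(\delta,\xi,\eta)$, with $O(1)$ choices of $\xi$ for each $\delta$. By \eqref{small}, either $\delta$ lies in a set of size $o(|Q_1|\cdots|Q_m|)$ and $\eta$ has $O(|\CE|)$ possible values, or $\delta$ has the regular shape and $\eta$ has $o(|\CE|)$ possible values.

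Every regular character has the same number $[F_d:F]^m$ of markings. By Proposition \ref{compare} and \eqref{dimension}, the limit in the theorem therefore exists for both families, and it is the probability that
\[s-|I|+\corank H=r\]
for uniform $\tau$ and $H$. The vectors $\tau_j$ fail to span $V$ with probability at most $|V|q^{-m}$. When they span, $|I|=s$ and $H$ has size $m-s$. Lemma \ref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{torsion}, $\kappa(A_\chi(F)_\tor)$ has dimension $1$ if $F=F_1$ and dimension $0$ otherwise. There are finitely many $\gamma$, and their families have asymptotically equal sizes. So it suffices to check that this dimension is $r_0$ for each $\gamma$.

If $F_1=F_d$, then $p\nmid[F_d:F]$. Restriction to $G_{F_d}$ is then injective and $r_\gamma=0$, as required.

If $d\geq2$ and $F=F_{d-1}\neq F_d$, then $T$ is trivial, so $k=\BF_p$ by (H2). The homomorphism $t=(\theta-1)/\pi^{d-1}\bmod\fp$ identifies $\Gal(F_d/F)$ with $\BF_p$. Hence $S_\gamma\subset kt$. The class $t$ is unramified outside $\CB$, and by Lemma \ref{torsion} it lies in $\Sel_\fp(A_\chi)$ for every $\chi$. Taking $\chi$ in the nonempty family $\Delta^\gamma(m,X)$ shows that $t\in S_\gamma$. So $r_0=r_\gamma=1$.
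\end{proof}

\end{document}
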